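# The Decidable Nesting Patterns of First-Order Separation Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper classifies the fragments of first-order Separation Logic by the order in which quantifiers and separating connectives may be nested. A fragment is specified by a word over six letters, standing for the existential quantifier, the separating conjunction, the septraction and their three duals. For every word, every number of record fields, and both finite and infinite universes, we determine whether satisfiability is decidable. The substantial case is that of one record field. There, finite satisfiability has one family of decidable patterns and two minimal undecidable ones, whereas infinite satisfiability has three families of decidable patterns and nine minimal undecidable ones. The proofs rest on (i) an elimination of septraction into monadic second-order logic with cardinality constraints, (ii) a well-quasi-ordering of the connected components of heaps, and (iii) reductions from Hilbert's tenth problem.

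## 1 Introduction

Separation Logic [13,22] is an assertion language for pointer programs. Its models are *heaps*, that is, finite partial maps from locations to $k$-tuples of locations. The logic $\mathsf{SL}^k$ extends first-order logic with two connectives that quantify over heaps: the separating conjunction ∗ splits the current heap, and the magic wand −∗ ranges over its extensions. Verification conditions interleave these connectives with quantifiers, so it is important to know which interleavings a decision procedure can handle.

For first-order logic, the corresponding question is the classical decision problem, which is answered by a list of decidable and undecidable prefix classes [1]. Prefixes do not suffice for Separation Logic, whose formulae have no prenex form in general, and only parts of the picture were known. The quantifier-free fragment is decidable [3]. Echenim, Iosif and Peltier [8] proved that the prefix $\exists^*\forall^*$ is undecidable for $k\ge2$, and left the case $k=1$ open. For $k=1$, the full logic is undecidable [2], while the wand-free [2] and prenex [9] fragments are decidable.

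We replace prefixes by *patterns*. These are words over ∃, ∗, the septraction ⊸, and the duals ∀, ⊛, ▷, where ▷ is the magic wand with its antecedent negated. A pattern prescribes the order of the connectives along each branch of a formula, down to its quantifier-free subformulae. As in second-order prefix classes, each letter stands for a block of any length, which may include first-order quantifiers of the same polarity. Every formula has a pattern.

**Our contributions.** We settle the finite and infinite satisfiability problems for all patterns and all $k$ (Theorem 1). The case $k\geq2$ follows directly from [8]. For $k=1$, we prove the following.

1. The closure of monadic second-order logic under ∧, ∨, ∃, ∗ and ⊸ is decidable. It contains the wand-free and prenex fragments, allows reachability predicates, and can compare cardinalities. Over finite universes, it covers every decidable pattern.
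2. Over infinite universes, there are two more decidable families, dual to each other. They allow septractions of universal formulae, respectively wands over existential formulae, below an *arbitrary* quantifier prefix.
3. Every other pattern is undecidable. The minimal undecidable patterns are ∀⊸∀ and ▷∃ over finite universes. Over infinite universes these two are decidable, and there are nine minimal undecidable patterns, each of length three or four.

**Related Work.** The closest results are those of Brochenin, Demri and Lozes [2] and of Echenim, Iosif and Peltier [8,9]. The decidable fragments of [2] and [9] translate into monadic second-order logic, including the one in [2] that allows wands with antecedents of bounded size. The fragments found here do not. Comparing numbers of predecessors by means of a wand is an idea from [2], refined in [5]. Other decidable fragments with wands limit the number of quantified variables [6,17] or change the semantics [21]. Adding list segments to the quantifier-free logic with unrestricted wands makes it undecidable [7].

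Monadic second-order logic with cardinality constraints is studied in [4,12,14], and is applied to structures of unbounded tree-width in [15]. The flow and reachability conditions of Lemma 1 adapt the description of Parikh images in [10,23]. Searching simultaneously for a model and for a refuting abstraction, with termination ensured by a well-quasi-order, is a known technique for well-structured systems [11].

## 2 Preliminaries

### 2.1 Separation Logic

The formulae of $\mathsf{SL}^k$ are built from $\top$, $\bot$, $\mathsf{emp}$, $x\approx y$ and $x\mapsto(y_1,\dots,y_k)$ by boolean connectives, quantifiers, ∗ and −∗. A structure $(U,s,h)$ consists of a nonempty countable universe $U$, a store $s$ that assigns locations to variables, and a finite partial map $h:U\rightharpoonup U^k$. The atom $\mathsf{emp}$ says that $h$ is empty, and $x\mapsto\mathbf y$ that $h$ consists of the indicated cell.

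The formula $\varphi*\psi$ holds if $h=h_1\uplus h_2$ with $h_1\models\varphi$ and $h_2\models\psi$. The formula $\varphi\mathrel{-\!\!*}\psi$ holds if $h\uplus e\models\psi$ for all heaps $e\models\varphi$ whose domain is disjoint from that of $h$. We put

$$\varphi\multimap\psi:=\neg(\varphi\mathrel{-\!\!*}\neg\psi),\qquad \varphi\circledast\psi:=\neg(\neg\varphi*\neg\psi),\qquad \varphi\rhd\psi:=(\neg\varphi)\mathrel{-\!\!*}\psi .$$

Formulae may have free variables. The *(in)finite satisfiability problem* asks for a model whose universe is (in)finite. Equivalence is always relative to one of these two classes of universes.

The *test formulae* are $x\approx y$, $x\hookrightarrow\mathbf y$ (the heap maps $x$ to $\mathbf y$), $\mathsf{alloc}(x)$, $|h|\ge n$, $|U|\ge n$ and $|h|\ge|U|-n$. All of them are expressible without quantifiers.

**Fact 1** ([8]). *Every quantifier-free formula of $\mathsf{SL}^k$ is effectively equivalent to a boolean combination of test formulae, and its satisfiability is decidable. For $k\ge2$, satisfiability of formulae $\forall\mathbf y.\,\varphi$ with $\varphi$ quantifier-free is undecidable. Both statements hold over finite and over infinite universes.*

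For $k=1$, we view a heap as a directed graph on $U$. Each connected *component* is finite and has either one cycle or one unallocated location, its *root*. An isolated location is a *blank* component.

### 2.2 Patterns

**Definition 1.** The letters ∃, ∗, ⊸ are *existential*, and their duals ∀, ⊛, ▷ are *universal*. A *pattern* is a word over these letters. The fragment $\mathsf{SL}^k[\varepsilon]$ consists of all quantifier-free formulae. The fragment $\mathsf{SL}^k[aw]$ is the closure of $\mathsf{SL}^k[w]$ under ∧, ∨, the connective $a$, and the first-order quantifier of the same polarity as $a$.

Negation maps a fragment to the fragment of the dual pattern. We say that $w$ *contains* $v$ if $v$ results from a subsequence of $w$ by replacing some existential letters by ∃ and some universal letters by ∀. In that case $\mathsf{SL}^k[v]\subseteq\mathsf{SL}^k[w]$. We write $\langle a,b,\dots\rangle$ for the set of all words over the listed letters, and SL[$w$] for $\mathsf{SL}^1[w]$.

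**Proposition 1.** *If all letters of $t$ are existential [universal], then each formula of $\mathsf{SL}^k[t]$ is effectively equivalent to some $\exists\mathbf x.\,\varphi$ [$\forall\mathbf x.\,\varphi$] with $\varphi$ quantifier-free.*

*Proof.* After renaming, ∃ can be pulled out of both arguments of ∧, ∨, ∗ and ⊸. The universal case is dual. ∎

### 2.3 Types and Quasi-Orders

MSO denotes monadic second-order logic over $\hookrightarrow$, with quantification over arbitrary sets. The *type of rank $r$* of a structure is the set of sentences of quantifier rank at most $r$ that it satisfies. Counting *up to $t$* identifies all cardinalities that are at least $t$.

**Fact 2** (composition, see [16]). *Fix a rank and finitely many unary predicates. There are finitely many MSO types of labelled trees, and there is a threshold $t\geq1$ with the following properties. The type of a rooted tree is determined by the label of its root and the numbers, up to $t$, of its immediate subtrees of each type. The type of a forest is determined by the numbers, up to $t$, of its trees of each type. The threshold and both dependencies are computable.*

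For finite subsets $X,Y$ of a quasi-order, let $X\le_\exists Y$ if every element of $X$ is below some element of $Y$. Let $X\le_\forall Y$ if every element of $Y$ is above some element of $X$.

**Fact 3** ([20,18]). *Finite quasi-orders and $\mathbb N\cup\{\omega\}$ are better-quasi-orders. Better-quasi-orders are closed under suborders, under finite products, and under forming the set of finite subsets ordered by $\le_\exists$ or by $\le_\forall$. Each is a well-quasi-order: every infinite sequence has indices $i<j$ with $x_i\le x_j$.*

## 3 Parikh Formulae for $\mathsf{SL}^1$

We introduce a class of formulae that plays, for existential separating connectives over quantified arguments, the role that test formulae play in Fact 1. The results of this section hold for both classes of universes.

**Definition 2.** A *Parikh formula* has the form
$$\exists X_1\dots\exists X_d\,.\ \mu\wedge\pi(|X_1|,\dots,|X_d|),$$
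where $\mu$ is an MSO formula and $\pi$ is a Presburger formula. The $X_i$ and all free set variables range over finite sets.

A Parikh formula can be *relativized* to the subheap with domain $Z$, by replacing $x\hookrightarrow y$ with $x\in Z\wedge x\hookrightarrow y$.

**Lemma 1.** *Given an MSO formula $\mu$ with a free set variable $Y$, one can compute a Parikh formula that holds in $h$ iff there is a heap $e$ with domain $Y$, disjoint from $h$, such that $h\uplus e\models\mu$.*

*Proof.* We treat all free variables as labels. Disjointness of $Y$ and $\mathrm{dom}(h)$ is expressible in MSO.

*Removing cycles.* Let $K$ contain one location from each cycle of $h\uplus e$, taken in $Y$ whenever the cycle meets $Y$. Let $K'$ be the set of successors of $K$. Deleting the cells of $K$ leaves an acyclic heap in which $h\uplus e$ is MSO-definable: each $z\in K$ points to the only location of $K'$ in the tree of $z$. Let $\mu^\circ$ be $\mu$ rewritten with this definition, together with the assertion that each $z\in K$ is a root whose tree meets $K'$ exactly once.

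The required property then says that there are finite sets $K,K'$ such that:

- $K\setminus Y$ consists of one location from each cycle of $h$, and $h(K\setminus Y)\subseteq K'$;
- the heap $h$ without the cells of $K$ has an acyclic extension, with new domain $Y\setminus K$, that satisfies $\mu^\circ$.

By relativization, we may thus assume that $h$ is acyclic and that $h\uplus e$ is required to be acyclic.

*Guessing the types.* Apply Fact 2 with the rank of $\mu$, and call the types of trees *states*. A *demand* is a finitely supported function $m$ that gives each location $v$ and state $p$ a number $m(v,p)\in[0,t]$. It can be encoded by finite sets. Given $m$, assign a state to each $v$ by induction along $h$, as if $v$ had $m(v,p)$ further predecessors of state $p$. This assignment is MSO-definable.

A map $e:Y\to U$ *realizes* $m$ if, for all $v$ and $p$, the number of $y\in e^{-1}(v)$ of state $p$, counted up to $t$, is $m(v,p)$. If moreover $h\uplus e$ is acyclic, then the assigned states are the types of its subtrees, by induction on height. Conversely, every acyclic extension realizes the demand read off from its own types.

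It therefore suffices to guess $m$, to check in MSO that the states of the roots outside $Y$ make $\mu$ true, and to express that some acyclic extension realizes $m$.

*Realizability.* Write $\mathrm{rt}(v)$ for the root of $v$ in $h$. Define the *height* of a state $p$ as the least number allowed by the following rules. It is $0$ if $m(v,p)>0$ for some $v$ with $\mathrm{rt}(v)\notin Y$. It is at most $j+1$ if $m(v,p)>0$ for some $v$ such that $\mathrm{rt}(v)$ lies in $Y$ and has a state of height at most $j$. We claim that an acyclic extension realizes $m$ iff:

- (a) for each $p$, the number of locations of $Y$ with state $p$ is at least $\sum_v m(v,p)$, with equality unless $m(v,p)=t$ for some $v$;
- (b) the state of each location of $Y$ has finite height.

These conditions are expressible by a Parikh formula, because there are finitely many states. Condition (a) holds iff some map $e$, possibly creating cycles, realizes $m$. Condition (b) is necessary, by induction on the number of $e$-edges between a location and its root in $h\uplus e$.

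Now assume (a) and (b). Every cycle of $h\uplus e$ meets $Y$. Among the maps realizing $m$, choose $e$ to minimize first the number of cycles, and then the least height of the state of a location of $Y$ on a cycle.

Suppose that there is a cycle, and let $y\in Y$, of state $p$, attain this least height. Let $v$ witness the height of $p$, and take $y'\in e^{-1}(v)$ of state $p$. Exchanging $e(y)$ and $e(y')$ yields another map realizing $m$. There are two cases.

- If $v$ and $y$ lie in different components of $h\uplus e$, the exchange reduces the number of cycles.
- Otherwise, $\mathrm{rt}(v)$ lies in $Y$ and its state has smaller height than $p$. By minimality it is not on the cycle, so neither are $v$ and $y'$. The exchange replaces the cycle of $y$ with one that passes through $\mathrm{rt}(v)$.

Both cases contradict the choice of $e$. ∎

**Lemma 2.** *Parikh formulae are effectively closed under ∧, ∨, ∃, ∗ and ⊸.*

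*Proof.* The first three cases are immediate. For ∗, guess the domain of the left part and relativize both arguments.

The formula $\varphi\multimap\psi$ holds iff, for some finite $Y$ and some extension $e$ with domain $Y$, the heap $h\uplus e$ satisfies both $\psi$ and the relativization of $\varphi$ to $Y$. This conjunction is a Parikh formula $\exists\mathbf X.\,\mu\wedge\pi$. As $\pi$ does not depend on the heap, we can quantify $\mathbf X$ before $e$ and apply Lemma 1 to $\mu$. ∎

**Lemma 3.** *For a Parikh formula with free set variables $X_1,\dots,X_d$, the set of tuples $(|X_1|,\dots,|X_d|)$ that occur in its models is effectively Presburger-definable. In particular, satisfiability of Parikh formulae is decidable.*

*Proof.* Every heap extends the empty heap. By Lemma 1, it thus suffices to consider Parikh formulae evaluated on the empty heap. There, an MSO formula depends only on the sizes, up to a computable threshold, of the Venn regions of its free variables. Conjoin this condition with the Presburger part and project. ∎

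## 4 Ordering the Components of a Heap

In this section the universe is infinite, so every heap has infinitely many blank components. We fix a word $t$ of universal letters and a sentence
$$\Phi=Q_1x_1\dots Q_qx_q\,.\ \theta,\qquad \theta\in\mathsf{SL}[{\multimap}\,{*}\,t].$$
We show that $\Phi$ is preserved when components are replaced by similar ones that offer more places at which to attach new cells.

### 4.1 Monotonicity

We write $(C,s)$ for a component $C$ together with those variables that $s$ places in $C$.

**Definition 3.** Fix a finite set $\Lambda$ and a rank $\rho\ge2$. The *offer* of a labelling $\lambda:C\to\Lambda$ consists of the first-order type of rank $\rho$ of $(C,s,\lambda)$ and the vector of counts $(|\lambda^{-1}(a)|)_{a\in\Lambda}$. Offers are ordered by equality of types and componentwise comparison of counts. We write $O(C,s)$ for the set of all offers of $(C,s)$, and compare such sets by $\le_\exists$.

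**Lemma 4.** *One can compute $\Lambda$ and $\rho$ with the following property. Let $C\mapsto C'$ be a bijection between the components of heaps $h$ and $g$, such that $O(C,s)\le O(C',s')$ for all $C$. If $(h,s)\models\theta$, then $(g,s')\models\theta$.*

*Proof.* *Witnesses.* By Proposition 1 and Fact 1, a formula of SL[$t$] is equivalent to a universally quantified boolean combination of atoms $\approx$, $\hookrightarrow$, $\mathsf{alloc}$ and $|h|\ge n$. Atoms of the last kind can be moved outside the quantifiers by a case distinction. They are existential, and their negations are universal. A separating conjunction is expressed by guessing the domain of its left part. Hence every formula of SL[∗$t$] is equivalent to some $\exists\mathbf y\exists\mathbf Z.\,\chi$, where the $\mathbf Z$ are finite sets and $\chi$ is universal over $\approx$, $\hookrightarrow$, $\mathsf{alloc}$ and membership in $\mathbf Z$.

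Rename bound variables apart and descend from the top of $\theta$. Follow both arguments of each ∧, choose a true disjunct at each ∨, and choose a value at each ∃. At each ⊸, choose an extension and continue in the *right* argument only. Stop at subformulae in SL[∗$t$], called *leaves*, and choose their $\mathbf y$ and $\mathbf Z$. Thus $(h,s)\models\theta$ is witnessed by values for the variables and by heaps $f_j$ such that:

- (W1) each $f_j$ satisfies the left argument of its septraction;
- (W2) for each leaf $i$ that is reached, $h$ and the $f_j$ chosen above $i$ are pairwise disjoint, and their union $H_i=h\uplus e_i$ satisfies $\chi_i$.

View all variables as unary predicates, so that the $\chi_i$ become universal sentences. Let $\rho\ge2$ bound their ranks after expanding $\mathsf{alloc}$. Write $\equiv$ for first-order equivalence of rank $\rho$.

*Labels.* For a location $v$, let $T_i(v)$ be the labelled tree with root $v$ formed as follows. Take each $e_i$-predecessor of $v$ that is not on a cycle of $H_i$, together with all the locations that reach it in $H_i$. Call $v$ an *$i$-entry* if one of its $e_i$-predecessors is on a cycle. A component of $h$ has at most one $i$-entry, since it can be left only through its root.

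The label $\lambda(v)$ records the predicates true at $v$ and whether $v$ is a root of $h$. For each leaf $i$, it also records the $\equiv$-class of $T_i(v)$ and whether $v$ is an $i$-entry. The set $\Lambda$ of possible labels is finite and depends only on $\theta$.

*Transfer.* By hypothesis, each $C'$ has a labelling $\lambda'$ such that $(C,s,\lambda)\equiv(C',s',\lambda')$ and each label occurs at least as often in $C'$ as in $C$. Choose a label-preserving injection $\iota:U\to U$ that maps each $C$ into $C'$. Roots, $i$-entries and values of a given first-order variable are unique within a component. As $\rho\ge2$, the corresponding marks in $C'$ occur exactly at their $\iota$-images. In particular, $\iota$ maps roots of $h$ to roots of $g$, and $s'=\iota\circ s$.

Interpret the variables in $g$ according to $\lambda'$, and put $f'_j=\iota f_j\iota^{-1}$. The disjointness conditions of (W2) are preserved. So is (W1), because the restriction of $\iota$ to any finite set extends to a permutation of $U$. It remains to show that $H'_i=g\uplus\iota e_i\iota^{-1}$ satisfies $\chi_i$.

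*Comparison.* Every label used in $C'$ is used in $C$. At each location $v'$ outside the image of $\iota$, we can therefore attach a fresh tree from the $\equiv$-class that $\lambda'(v')$ prescribes for leaf $i$. Let $H''_i$ be the resulting structure. The new edges of $H_i$ and $H'_i$ join corresponding components, so a root lies on a cycle of $H_i$ iff its image lies on a cycle of $H'_i$.

Let $\widehat C$ be $C$ with $T_i(v)$ attached at every $v\in C$, and define $\widehat{C'}$ in the same way from $H''_i$. We prove $\widehat C\equiv\widehat{C'}$, with the root and the $i$-entry named by constants, by induction on the size of $\widehat C$.

The tree attached at $v$ consists of $v$ and of smaller trees $\widehat D$. The tree attached at $\iota(v)$ consists of $\iota(v)$ and the corresponding trees $\widehat{D'}$. By induction these two trees are equivalent. Hence, at *every* location of $C'$, the attached tree lies in the class prescribed by the label.

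Duplicator now wins the Ehrenfeucht–Fraïssé game on $\widehat C$ and $\widehat{C'}$. Given a move in the tree attached at a location, she first answers that location in the game on $(C,\lambda)$ and $(C',\lambda')$. She then answers the move in the game on the two attached trees.

The structure $H_i$ is a disjoint union of some of the $\widehat C$, together with the edges of $e_i$ that lie on cycles. Each such edge leads from a root to an $i$-entry. The structure $H''_i$ is assembled in the same way from the corresponding $\widehat{C'}$. Combining the strategies gives $H_i\equiv H''_i$, so $H''_i\models\chi_i$.

Finally, deleting the fresh locations changes neither $\hookrightarrow$ nor $\mathsf{alloc}$ on the remaining ones. Since $\chi_i$ is universal, $H'_i\models\chi_i$. ∎

### 4.2 Profiles

We now account for the quantifier prefix of $\Phi$.

**Definition 4.** Put $P_q(C,s)=O(C,s)$ and, for $i<q$,
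$$P_i(C,s)=\Big(P_{i+1}(C,s),\ \{P_{i+1}(C,s[x_{i+1}\leftarrow v]) : v\in C\}\Big).$$
Such pairs are ordered componentwise, and their second components are compared by both $\le_\exists$ and $\le_\forall$. The *profile* of $C$ is $P(C)=P_0(C,\emptyset)$.

By Fact 3, profiles are well-quasi-ordered, even when $\omega$ is allowed as a count. For a function $f$ on counts, $fP$ and $fO$ denote the results of applying $f$ to every count. For $b\le n\le\omega$, let $f_{b,n}(c)$ be $c$ if $c<b$, and $n$ otherwise.

**Lemma 5.** *Let $C\mapsto C'$ be a bijection between the components of $h$ and $g$, with $fP(C)\le P(C')$ for all $C$. Let $\theta'$ be a property such that $(h,s)\models\theta'$ implies $(g,s')\models\theta$ whenever $fO(C,s)\le O(C',s')$ for all $C$. Then $h\models Q_1x_1\dots Q_qx_q.\,\theta'$ implies $g\models\Phi$.*

*Proof.* Assign the variables in turn, maintaining $fP_i(C,s)\le P_i(C',s')$ for all $C$. A value chosen for $x_{i+1}$ on either side is matched in the corresponding component, by the comparison of the second components. All other components of the heaps keep the invariant, by the comparison of the first components. ∎

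**Lemma 6.** *There is $b$ such that, for every component $C$ and every finite $n\ge b$, some component $C'$ satisfies $f_{b,n}P(C)\le P(C')$.*

*Proof.* Otherwise, there are counterexamples $(b_i,C_i,n_i)$ with $b_{i+1}\geq n_i\ge b_i$ for all $i$. By well-quasi-ordering, there are $i<j$ with $f_{b_i,\omega}P(C_i)\le f_{b_j,\omega}P(C_j)$.

For counts $c$ and $c'$, the inequality $f_{b_i,\omega}(c)\le f_{b_j,\omega}(c')$ implies $f_{b_i,n_i}(c)\le c'$. Indeed, either $c'\ge b_j\ge n_i$, or else $c<b_i$ and $c\le c'$. By induction on the structure of profiles, $f_{b_i,n_i}P(C_i)\le P(C_j)$. This contradicts the choice of $C_i$. ∎

## 5 The Classification

This section proves the main result. Consider the following families of patterns:

$$\begin{aligned}
\mathcal D_0&=\langle\exists,*,\multimap\rangle\ \langle\exists,\forall,*,\circledast\rangle\ \big(\langle\exists,*,\multimap\rangle\cup\langle\forall,\circledast,\rhd\rangle\big),\\
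\mathcal D_1&=\langle\exists,\forall\rangle\ \langle\exists,\multimap\rangle\ \langle\exists,*\rangle\ \langle\forall,\circledast,\rhd\rangle,\\
\mathcal D_2&=\langle\exists,\forall\rangle\ \langle\forall,\rhd\rangle\ \langle\forall,\circledast\rangle\ \langle\exists,*,\multimap\rangle.
\end{aligned}$$

We call the following nine patterns *critical*:

⊛⊸∀,  ∀∗⊸∀,  ∀⊸∀∃,  ∗∀⊸∀,  ⊸∀⊸∀,  ∗▷∃,  ⊸▷∃,  ⊛▷∃,  ▷∃∀.

**Theorem 1.** *Let $w$ be a pattern.*

1. *Finite satisfiability for $\mathsf{SL}^1[w]$ is decidable iff $w\in\mathcal D_0$, iff $w$ contains neither ∀⊸∀ nor ▷∃.*
2. *Infinite satisfiability for $\mathsf{SL}^1[w]$ is decidable iff $w\in\mathcal D_0\cup\mathcal D_1\cup\mathcal D_2$, iff $w$ contains no critical pattern.*
3. *For $k\ge2$, each of the two problems is decidable for $\mathsf{SL}^k[w]$ iff all letters of $w$ are existential.*

We first check that the listed cases are exhaustive.

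**Proposition 2.** *If $w$ contains neither ∀⊸∀ nor ▷∃, then $w\in\mathcal D_0$. If $w$ contains no critical pattern, then $w\in\mathcal D_0\cup\mathcal D_1\cup\mathcal D_2$.*

*Proof.* For the first claim, remove the longest existential prefix of $w$, and consider the first ⊸ or ▷ in the remainder, if there is one. A ⊸ can be followed only by existential letters, and a ▷ only by universal ones. Hence $w\in\mathcal D_0$.

Now let $w$ contain no critical pattern. Suppose that it contains ∀⊸∀. Write $w=u\multimap v$, displaying the last ⊸ that precedes a universal letter. Then $u$ and $v$ both have a universal letter. The word $u$ has no ▷, ⊛ or ∗, because ▷∃∀, ⊛⊸∀, ∗∀⊸∀ and ∀∗⊸∀ are excluded. In $u$, no ⊸ precedes a ∀, because ⊸∀⊸∀ is excluded. In $v$, all existential letters precede all universal ones, because ∀⊸∀∃ is excluded. By the choice of the factorization, none of them is ⊸. Thus $w\in\mathcal D_1$.

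Suppose that $w$ contains ▷∃. Write $w=u\rhd v$, displaying the last ▷ that precedes an existential letter. Then $u$ has no ∗, ⊸ or ⊛. Since ▷∃∀ is excluded, no ▷ precedes an ∃ in $u$, and all universal letters of $v$ precede its existential ones. None of these universal letters is ▷, so $w\in\mathcal D_2$. ∎

### 5.1 The Undecidable Patterns

Solvability over $\mathbb N$ of finite systems of equations $y=1$, $y=y'+y''$ and $y=y'\cdot y''$ is undecidable [19]. We may assume that $y'$ and $y''$ are distinct unknowns. Fix such a system.

**Codes.** We use free variables as *constants*: one constant $r_0$, one constant $r_y$ for each unknown, and one constant $r_p$ for each product equation $p$. The *level* of a location is the least number of steps in which it reaches a constant, if it does. A location is *heavy* if it has at least three predecessors, which is an existential property. A heap is a *code* if:

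1. the constants are distinct and point to themselves, and $r_0$, as well as each $r_y$ with an equation $y=1$, has exactly one predecessor of level 1;
2. each allocated location has level at most 2 or points to an unallocated location;
3. each unallocated location has either zero or three predecessors.

These conditions form a formula $\mathsf{Code}$ in SL[∀∃]. In a code, the locations of level 1 or 2 are *units*. The heavy unallocated locations are *tokens*, and their predecessors are *tips*. Tips and units of level 2 have no predecessors. Let $M$ be the number of units and $N$ the number of tokens. The code is *balanced* if $M=N$.

Let $L_j(r)$ be the set of locations of level $j$ that reach $r$. Let $\mathrm{pre}(x)$ be the set of predecessors of $x$. For each sum $y=y'+y''$, consider the constraint
$$|L_1(r_y)|=|L_1(r_{y'})\cup L_1(r_{y''})|.$$
For each product $p$, say $y=y'\cdot y''$, consider the constraints
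$$|L_1(r_p)|=|L_1(r_{y'})|,\qquad \forall x\in L_1(r_p).\ |\mathrm{pre}(x)|=|L_1(r_{y''})|,\qquad |L_2(r_p)|=|L_1(r_y)|.$$
Reading $y$ as $|L_1(r_y)|$, the system is solvable iff some code satisfies these constraints. That code can be taken balanced, by adjusting the number of tokens.

**Comparing cardinalities.** Let $A$ and $B$ be unions of sets of units of the above kinds. Since the heap is functional and $\mathsf{alloc}$ is available, membership in them is both existentially and universally definable. Give each location $u$ the *capacity*
$$c(u)=1-[u\in A]+[u\in B]\in\{0,1,2\},$$
where the brackets denote truth values. Define two universal formulae:

- $\alpha$: no location is heavy, and no location with a predecessor is allocated or is a constant;
- $\beta_{A,B}$: every allocated location has level at most 4, and every $u$ of level 1 or 2 has at most $c(u)$ heavy predecessors.

The first clause of $\beta_{A,B}$ is universal because it says that all targets are allocated and that all walks of four steps end at a constant. Put $\mathsf{Fit}(A,B):=\alpha\multimap\beta_{A,B}$, a formula in SL[⊸∀].

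**Lemma 7.** *A code satisfies $\mathsf{Fit}(A,B)$ iff $N\le M-|A|+|B|$.*

*Proof.* The right-hand side of the inequality is the total capacity of the units. If the inequality holds, let the tokens point to units, respecting the capacities. This extension satisfies $\alpha$. In the extended heap, the tips have level at most 4 and no unit of level 2 is heavy, so $\beta_{A,B}$ holds.

Conversely, let $e$ be a witnessing extension. By $\beta_{A,B}$, it allocates every token, and the target of each token is allocated in $h\uplus e$. By $\alpha$, that target is allocated in $h$ and is not a constant, so it is a unit or a tip. Every token thus has level at least 2, and every tip has level at least 3. If a token pointed to a tip, its own tips would have level at least 5. Hence all tokens point to units. Tokens are heavy, so the capacities bound their number. ∎

Let $Z=L_1(r_0)$, which is a singleton disjoint from the sets in the constraints. Write each equality in the constraints as two inequalities $|A|\le|B|$. Replacing each of them by $\mathsf{Fit}(A,B)$ gives a formula $\Psi^+$ in SL[∀⊸∀]. Replacing each by $\neg\mathsf{Fit}(B\cup Z,A)$ gives a formula $\Psi^-$ in SL[▷∃]. By Lemma 7, both formulae express the constraints *on balanced codes*.

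**Enforcing balance.** On codes, $\mathsf{Fit}(\emptyset,\emptyset)$ expresses $N\le M$, and $\neg\mathsf{Fit}(Z,\emptyset)$ expresses $M\le N$. We also need each inequality in the opposite polarity. Call a code *full* if its universe has no blank location, a condition expressed by a formula $\mathsf{Full}$ in SL[∀∃].

**Lemma 8.** *For $d\in\{0,1\}$, the inequality $M+d\le N$ is expressed on all codes by a formula $G_d$ in SL[⊸∀∃], and on full codes by a formula $K_d$ in SL[⊸∀].*

*Proof.* Let $G_d=\alpha\multimap\gamma_d$. Here $\gamma_d$ says that every location of level 1, and every non-heavy location of level 2, has a heavy predecessor. If $d=1$, it also says that some heavy location is unallocated.

If $M+d\le N$, we satisfy $G_d$ by attaching one token to each unit. Conversely, an extension satisfying $\alpha$ adds at most two predecessors to any location, and none to the locations that it allocates. So units of level 2 remain non-heavy, and every heavy predecessor of a unit is a token. Every unallocated heavy location is a token too. Hence $M+d\le N$.

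For the second claim, let
$$K_d=\big(\sigma\wedge(\alpha'\multimap\beta'_d)\big)\multimap\forall u.\,\mathsf{alloc}(u),$$
where the three universal formulae are as follows:

- $\sigma$: every cell points to $r_0$;
- $\alpha'$: no cell points to a constant, and no location has five predecessors;
- $\beta'_d$: every non-constant location is allocated, every cell points to $r_0$ or to a predecessor of $r_0$, and, if $d=1$, $r_0$ is allocated.

On a full code, the only candidate for the outer extension is the heap $e$ that maps the $N$ tokens to $r_0$. The inner septraction is evaluated on $e$ alone. It says that the units, the tips and, if $d=1$, the constant $r_0$ can be made to point to tokens, at most four to each. This is possible iff $M+3N+d\le4N$. ∎

Balance can also be obtained by cutting. A *loaded code* results from a balanced code by letting the tokens point bijectively to the units.

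**Lemma 9.** *Loaded codes are defined by a formula $\mathsf{Loaded}$ in SL[∀∃]. Let $\gamma$ be the universal formula saying that every walk of two steps ends at a constant. On a loaded code, each of*
$$\mathsf{Cut}(\psi):=\alpha*(\gamma\wedge\psi)\qquad\text{and}\qquad\mathsf{Cut}'(\psi):=\neg\alpha\circledast(\neg\gamma\vee\psi)$$
*holds iff the underlying balanced code satisfies $\psi$.*

*Proof.* Call a heavy location of level 2 or 3 a *plug*. This property is existential. The formula $\mathsf{Loaded}$ states condition 1 of codes, together with the following:

- every allocated location has level at most 4;
- each plug has exactly three predecessors, and these have none;
- each location of level 3 or 4 is a plug or points to a plug;
- each location of level 1, and each non-plug of level 2, has exactly one plug among its predecessors.

Each clause is a conjunction of ∀∃ formulae. Loaded codes satisfy them, with the tokens as plugs. Conversely, deleting the cells of the plugs from a model leaves a balanced code.

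It remains to show that a loaded code has exactly one split with $h_1\models\alpha$ and $h_2\models\gamma$, namely the one in which $h_1$ consists of the cells of the plugs. That split clearly qualifies. In any qualifying split, each plug has a tip whose cell is in $h_2$, since no location is heavy in $h_1$. By $\gamma$, the cell of the plug is then in $h_1$. Every other cell points to a constant or forms a walk of two steps with the cell of a plug. By $\alpha$, it is in $h_2$. ∎

**Theorem 2.** *Infinite satisfiability is undecidable for SL[$w$] whenever $w$ is critical. Finite satisfiability is undecidable for SL[∀⊸∀] and SL[▷∃].*

*Proof.* Each formula in the table belongs to the indicated fragment. Note that all the listed patterns contain ∀∃.

| Universe | Pattern | Formula |
|---|---|---|
| infinite | ∀⊸∀∃, ⊸∀⊸∀ | $\mathsf{Code}\wedge\mathsf{Fit}(\emptyset,\emptyset)\wedge G_0\wedge\Psi^+$ |
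| infinite | ⊸▷∃ | $\mathsf{Code}\wedge\mathsf{Fit}(\emptyset,\emptyset)\wedge G_0\wedge\Psi^-$ |
| infinite | ▷∃∀ | $\mathsf{Code}\wedge\neg\mathsf{Fit}(Z,\emptyset)\wedge\neg G_1\wedge\Psi^-$ |
| infinite | ∗∀⊸∀ | $\mathsf{Loaded}\wedge\mathsf{Cut}(\Psi^+)$ |
| infinite | ∗▷∃ | $\mathsf{Loaded}\wedge\mathsf{Cut}(\Psi^-)$ |
| infinite | ⊛⊸∀ | $\mathsf{Loaded}\wedge\mathsf{Cut}'(\Psi^+)$ |
| infinite | ⊛▷∃ | $\mathsf{Loaded}\wedge\mathsf{Cut}'(\Psi^-)$ |
| infinite | ∀∗⊸∀ | $\mathsf{Loaded}\wedge\Psi^{\mathrm c}$ |
| finite | ∀⊸∀ | $\mathsf{Code}\wedge\mathsf{Full}\wedge\mathsf{Fit}(\emptyset,\emptyset)\wedge K_0\wedge\Psi^+$ |
| finite | ▷∃ | $\mathsf{Code}\wedge\mathsf{Full}\wedge\neg\mathsf{Fit}(Z,\emptyset)\wedge\neg K_1\wedge\Psi^-$ |

Here $\Psi^{\mathrm c}$ is $\Psi^+$ with each $\mathsf{Fit}(A,B)$ replaced by $\mathsf{Cut}(\mathsf{Fit}(A,B))$. The guards $x\in L_1(r_p)$ are not affected by loading.

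By Lemmas 7–9, the models of each formula are the balanced codes that satisfy the constraints, or the loaded or full versions of these codes. Hence the formula is satisfiable iff the system of equations is solvable. ∎

### 5.2 Three Decidable Families

**Theorem 3.** *For $k=1$, finite and infinite satisfiability are decidable for the closure of MSO under ∧, ∨, ∃, ∗ and ⊸. This closure effectively includes SL[$w$] for all $w\in\mathcal D_0$.*

*Proof.* The first claim follows from Lemmas 2 and 3. For the second, write $w=uvt$ according to the definition of $\mathcal D_0$. By Proposition 1 and Fact 1, the formulae of SL[$t$] are first-order definable. MSO is closed under ∗ and ⊛ by relativization, so the formulae of SL[$vt$] are MSO-definable. The letters of $u$ add only the listed connectives. ∎

In particular, an entailment $\varphi\models\psi$ is decidable whenever $\varphi$ and $\neg\psi$ have patterns in $\mathcal D_0$. This remains true if reachability or other MSO-definable predicates occur in the middle layer $v$.

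**Theorem 4.** *Over infinite universes, satisfiability and validity are decidable for SL[$w$], for all $w\in\mathcal D_1$. Consequently, infinite satisfiability is also decidable for all $w\in\mathcal D_2$.*

*Proof.* The patterns of $\mathcal D_2$ are the duals of those of $\mathcal D_1$, so the second claim follows from the first. Quantify the free variables as the problem requires, and move the outer quantifiers to the front. This gives a sentence $\Phi=Q_1x_1\dots Q_qx_q.\,\theta$ as in Section 4.

*Abstraction.* For $r\ge2$, the *$r$-census* of $(h,s)$ lists the number of components $(C,s)$ of each MSO type of rank $r$, omitting blank components without variables. A *census property* is a Presburger condition on the $r$-census, for some $r$.

Census properties are effectively closed under boolean connectives. They are also closed under quantifiers. Indeed, assigning a further variable changes a single component, and the possible rank-$r$ types of the result are determined by the rank-$(r+1)$ type of that component.

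The $r$-censuses of the models of a Parikh formula form a computable Presburger set. To see this, add for each type a set variable that selects one location from each component of that type, and apply Lemma 3. In particular, satisfiability of census properties is decidable.

Let $\theta^r$ hold in $(h,s)$ iff some model of $\theta$ has the same $r$-census. The pattern of $\theta$ is in $\mathcal D_0$, so $\theta$ is equivalent to a Parikh formula. Hence $\theta^r$ and
$$\Phi^r:=Q_1x_1\dots Q_qx_q\,.\ \theta^r$$
are computable census properties. Call a heap *$r$-small* if all its components have fewer than $r$ locations. This is a census property as well. We establish three claims.

1. *$\Phi$ entails $\Phi^r$.* This holds because $\theta$ entails $\theta^r$.
2. *$\Phi$ and $\Phi^r$ agree on $r$-small heaps.* The $r$-census of such a heap, with any store, determines it up to isomorphism.
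3. *For all sufficiently large $r$, if $\Phi^r$ is satisfiable then so is $\Phi$.*

To prove (3), take $b$ from Lemma 6. The set $f_{b,\omega}O(C,s)$ is determined by finitely many MSO properties of $(C,s)$. Let $r$ be at least their rank, and suppose that $h\models\Phi^r$.

Up to permutations of blank locations, there are finitely many stores $s$ on $x_1,\dots,x_q$. For each one with $(h,s)\models\theta^r$, choose a model $\mathcal I_s$ of $\theta$ with the same $r$-census. Let $n\geq b$ bound the sizes of all components of these models. By Lemma 6, we can replace each component $C$ of $h$ with a component $C'$ such that $f_{b,n}P(C)\le P(C')$. Blank components remain blank, so the result is a heap $g$.

We check the hypothesis of Lemma 5 for $\theta'=\theta^r$. Suppose that $(h,s)\models\theta^r$ and that $f_{b,n}O(C,s)\le O(C',s')$ for all $C$. Match the components $(C,s)$ bijectively with components $D$ of $\mathcal I_s$ of the same rank-$r$ type, where $D$ includes its variables. All counts in $D$ are at most $n$, so
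$$O(D)\ \le\ f_{b,n}O(D)\ =\ f_{b,n}O(C,s)\ \le\ O(C',s').$$
Lemma 4, applied to $\mathcal I_s$, gives $(g,s')\models\theta$. Lemma 5 now gives $g\models\Phi$, which proves (3).

*Deciding satisfiability.* For $r=2,3,\dots$, answer "no" if $\Phi^r$ is unsatisfiable, and answer "yes" if $\Phi^r$ has an $r$-small model. The answers are correct by (1) and (2). If $\Phi$ is satisfiable, the second test eventually succeeds, because each heap is $r$-small for large $r$. If $\Phi$ is unsatisfiable, the first test eventually succeeds by (3).

*Deciding validity.* Profiles are well-quasi-ordered. Hence there is $r\geq 2$ such that, for every component $C$, some component $D$ with fewer than $r$ locations satisfies $P(D)\le P(C)$.

This condition on $r$ is decidable. For such a $D$, the inequality $P(D)\le P(C)$ depends only on $f_{r,\omega}P(C)$, so it is a computable MSO property of $C$. There are finitely many $D$, and Lemma 3 applies. We can therefore find a suitable $r$ by search.

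If $h\not\models\Phi$, replace each component $C$ of $h$ by such a $D$. The resulting heap is $r$-small. It does not satisfy $\Phi$, since otherwise Lemmas 4 and 5, with $f$ the identity, would give $h\models\Phi$. By (2), $\Phi$ is therefore valid iff $\Phi^r$ holds in all $r$-small heaps, which is decidable. ∎

**Remark.** Theorem 4 needs an infinite universe to preserve (W1) in Lemma 4. Over a finite universe, the left argument of a septraction can count the locations that it does not use. The formula $K_d$ exploits exactly this.

**Proof of Theorem 1.** For $k=1$, Theorems 3 and 4 give decidability for the listed families. Theorem 2 gives undecidability for every pattern that contains one of the listed forbidden patterns. By Proposition 2, every pattern falls under one of these two cases, and they exclude each other. This proves items 1 and 2.

For $k\ge2$, a pattern with a universal letter contains ∀, and is undecidable by Fact 1. A pattern without universal letters is decidable by Proposition 1 and Fact 1. ∎

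## 6 Conclusions and Future Work

We have determined the decidability of every nesting pattern of first-order Separation Logic. With one record field, wands over quantified formulae can be decided in two situations. Either they occur as septractions outside all universal connectives, or the universe is infinite and their cardinality comparisons all go in one direction. Each of the remaining patterns can express solvability of Diophantine equations.

All three decidable families contain the prenex fragment, so none is elementary [9]. The procedure of Theorem 4 provides no complexity bound, and it would be of interest to find one. Two refinements of the classification also remain open. One is to drop the convention that a separating connective brings with it the quantifier of the same polarity. The other is to combine patterns with restrictions on the quantifier-free subformulae, of the kind that yield decidable fragments for $k\ge2$ in [8].
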